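\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{exms}[subsection]{Examples}

\def\RR{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\II{\mathbb{I}}
\def\FF{\mathbb{F}}
\def\EE{\mathcal{E}}
\def\UU{\mathcal{U}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\cN{\mathcal{N}}
\def\LPhi{\mathbf{L}\Phi}
\def\eps{\varepsilon}
\def\op{\mathrm{op}}
\def\Sets{\mathit{Sets}}
\def\sk{\mathit{sk}}
\def\cosk{\mathit{cosk}}
\def\Fact{\mathrm{Fact}}
\def\El{\mathrm{El}}
\def\rk{\mathrm{rk}}
\def\Ho{\mathrm{Ho}}
\def\Map{\mathrm{Map}}
\def\Aut{\mathrm{Aut}}
\def\Cyl{\mathrm{Cyl}}

\begin{document}
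\title{On the freeness axiom for generalized Reedy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18N40, 55U35; Secondary 18A32, 55P91}
\keywords{Generalized Reedy category, Quillen model category, factorization system, weighted colimit}

\begin{abstract}We remove the freeness axiom from the theorem of Berger and Moerdijk on generalized Reedy categories, and from Shulman's extension of it to c-Reedy categories. For cofibrantly generated or accessible $\EE$, we show that $\EE^\RR$ has a model structure of Reedy type if and only if, for each morphism of $\RR$, the category of its Reedy factorizations is acyclic for $\EE$. In particular, the freeness axiom of Berger and Moerdijk can be replaced by uniqueness of factorizations up to unique isomorphism, and by nothing weaker.\end{abstract}

\maketitle

\section*{Introduction.}

A generalized Reedy category in the sense of Berger and Moerdijk \cite{BM} is a small category $\RR$ with a degree function, in which each morphism factors, uniquely up to isomorphism, as a morphism of an inverse part $\RR^-$ followed by a morphism of a direct part $\RR^+$. One further axiom, numbered (iv), requires isomorphisms to act freely on the morphisms of $\RR^-$. The main theorem \cite[Theorem 1.6]{BM} builds a model structure on $\EE^\RR$ out of the projective model structures on the categories $\EE^{\Aut(r)}$. Axiom (iv) is there because matching objects would otherwise involve fixed points, which need not take projective trivial fibrations to weak equivalences. It is not self-dual, and it fails for the opposite of so simple a category as that of finite groups and conjugacy classes of homomorphisms.

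Shulman \cite{Sh1} has extended the theorem to \emph{c-Reedy categories}, in which arbitrary categories take the place of the automorphism groups. He again uses projective model structures, and freeness persists as a projectivity condition on $\RR^-$. Dualizing gives a theorem with injective model structures and a condition on $\RR^+$. Bonventre and Pereira \cite[Appendix A]{BP} use instead the model structures attached to families of subgroups; this changes the weak equivalences, which are then tested on fixed points.

In this paper we keep the pointwise weak equivalences, drop the freeness and projectivity conditions, and determine exactly when a Reedy model structure exists. In each degree we use a model structure lying between the projective and the injective one, with just enough cofibrations to make the matching objects behave. The resulting Reedy cofibrations always belong to a model structure on $\EE^\RR$. Its fibrations are detected by the relative matching maps if and only if each category of Reedy factorizations is \emph{$\EE$-acyclic}, meaning that the function complexes of $\EE$ do not distinguish its nerve from a point. When this fails, no other choice of model structures in the individual degrees gives a Reedy model structure.

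In the setting of \cite{BM}, the condition holds for all $\EE$ precisely when $(\RR^-,\RR^+)$ is an orthogonal factorization system. This axiom has been considered before, see e.g. \cite[Definition 1.1.1]{Ba}. It is also the one suggested by Reedy $\infty$-categories, for which Haine, Ramzi and Steinebrunner \cite{HRS} describe diagrams by latching and matching data. What we add is that it is sufficient, and necessary, for a Reedy model structure on strict diagrams.

Section 1 contains the definitions, the main theorem (Theorem \ref{main}) and examples. Section 2 collects the combinatorics of latching and matching objects, along the lines of \cite{RV,Sh1}. Section 3 constructs the intermediate model structures, and Section 4 relates them to acyclicity. The main theorem is proved in Section 5. In Section 6 we show that the same kind of criterion governs skeleta and coskeleta for an arbitrary degree function on an arbitrary small category.

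\section{Pre-Reedy categories.}

Model categories are assumed complete and cocomplete; factorizations need not be functorial. A \emph{weak equivalence} of diagrams always means a pointwise one, and all model structures on diagram categories are understood to have these weak equivalences. For a small category $\DD$ and functors $U:\DD\to\Sets$, $V:\DD^\op\to\Sets$, we write $\{U,-\}$ and $V\otimes_\DD-$ for the weighted limit and colimit functors $\EE^\DD\to\EE$. The first has the left adjoint $A\mapsto U\otimes A$, and the second has the right adjoint $A\mapsto A^V$.

\begin{dfn}\label{pre}A \emph{pre-Reedy category} is a small category $\RR$ with wide subcategories $\RR^+,\RR^-$ and a degree function $d$ from its objects to an ordinal $\lambda$, such that, with $\RR^0=\RR^+\cap\RR^-$:
\begin{enumerate}
\item[(1)]the morphisms of $\RR^0$ preserve the degree, the other morphisms of $\RR^+$ raise it, and the other morphisms of $\RR^-$ lower it;
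\item[(2)]for each morphism $f$, the following category $\Fact(f)$ is non-empty and connected. Its objects are the factorizations $f=gh$ with $g\in\RR^+$, $h\in\RR^-$. Its morphisms $(g,h)\to(g',h')$ are the $w\in\RR^0$ with $wh=h'$ and $g'w=g$.
\end{enumerate}\end{dfn}

These axioms are self-dual. They are those of a c-Reedy category \cite[Definition 8.25]{Sh1} with the projectivity axiom omitted. For $\lambda=\omega$ and $\RR^0$ the subcategory of isomorphisms, they are axioms (i)--(iii) of \cite[Definition 1.1]{BM}.

Let $t_n:\RR_{<n}\to\RR$ be the full inclusion of the objects of degree $<n$, and put $\sk_{<n}=t_{n!}t_n^*$ and $\cosk_{<n}=t_{n*}t_n^*$. The \emph{stratum} $\DD_n$ is the full subcategory of $\RR^0$ on the objects of degree $n$, and $X_n$ denotes the restriction of $X\in\EE^\RR$ to $\DD_n$. The latching and matching objects are $L_nX=(\sk_{<n}X)_n$ and $M_nX=(\cosk_{<n}X)_n$, cf. \cite[Lemma 6.2]{BM}. A map $f:X\to Y$ has relative latching and matching maps
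$$\ell_n(f):X_n\cup_{L_nX}L_nY\to Y_n,\qquad m_n(f):X_n\to M_nX\times_{M_nY}Y_n$$
in $\EE^{\DD_n}$. Given model structures on all the $\EE^{\DD_n}$, we call $f$ a \emph{Reedy cofibration} if each $\ell_n(f)$ is a cofibration, and a \emph{Reedy fibration} if each $m_n(f)$ is a fibration.

\begin{dfn}\label{U}Let $\DD$ be a small category and $\UU$ a set of functors $\DD\to\Sets$ containing the representable ones. A map $p$ in $\EE^\DD$ is a \emph{$\UU$-trivial fibration} if $\{U,p\}$ is a trivial fibration for each $U\in\UU$. A \emph{$\UU$-cofibration} is a map with the left lifting property with respect to these. We call $\EE$ \emph{$\UU$-admissible} if each map in $\EE^\DD$ is a $\UU$-cofibration followed by a $\UU$-trivial fibration.\end{dfn}

We shall see in Section 3 that cofibrantly generated and accessible model categories are $\UU$-admissible for every $\UU$. We shall also see that for $\UU$-admissible $\EE$ the two classes belong to a model structure on $\EE^\DD$, the \emph{$\UU$-model structure}, whose fibrations are described in Proposition \ref{fib}.

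For objects $x,y$ of a pre-Reedy category $\RR$, consider the functors
$$U^n_x=\RR^-(x,-):\DD_n\to\Sets,\qquad V^n_y=\RR^+(-,y):\DD_n^\op\to\Sets.$$
Let $\UU_n$ be the set of connected components of the $U_x^n$, for all $x$. Taking $x$ of degree $n$ shows that $\UU_n$ contains the representables. We say that $\EE$ is \emph{$\RR$-admissible} if it is $\UU_n$-admissible for each $n$.

A simplicial set $K$ is \emph{$\EE$-acyclic} if $K\otimes X^\bullet\to X$ is a weak equivalence for each cosimplicial frame $X^\bullet$ on a cofibrant object $X$ of $\EE$. Equivalently, $M\to\Map(K,M)$ is a weak equivalence for each homotopy function complex $M$ of $\EE$. A category is $\EE$-acyclic if its nerve is. Weakly contractible simplicial sets are $\EE$-acyclic for every $\EE$, and when $\EE$ is the category of simplicial sets there are no others.

\begin{thm}\label{main}Let $\RR$ be a pre-Reedy category and $\EE$ an $\RR$-admissible model category, for instance any cofibrantly generated or accessible one. Give each $\EE^{\DD_n}$ the $\UU_n$-model structure. Then $\EE^\RR$ has a model structure whose cofibrations are the Reedy cofibrations, and whose trivial fibrations are the maps $f$ such that each $m_n(f)$ is a trivial fibration. Moreover, the following are equivalent:
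\begin{enumerate}
\item[(a)]$\Fact(f)$ is $\EE$-acyclic for each morphism $f$ of $\,\RR$;
\item[(b)]the fibrations of this model structure are the Reedy fibrations;
\item[(c)]for some choice of model structures on the $\EE^{\DD_n}$, the associated Reedy cofibrations and Reedy fibrations belong to a model structure on $\EE^\RR$;
\item[(d)]for each $n\leq\lambda$, there are model structures on $\EE^\RR$ and $\EE^{\RR_{<n}}$ for which $t_n^*$ is both a left and a right Quillen functor.
\end{enumerate}
The implications \emph{(c)}$\Rightarrow$\emph{(d)}$\Rightarrow$\emph{(a)} hold for every model category $\EE$.\end{thm}

The proof is given in Section 5. Note that in (c) and (d) no relation is assumed between the (co)fibrations of diagrams and those of $\EE$.

\begin{cor}\label{orth}For a category $\RR$ satisfying axioms \emph{(i)--(iii)} of \cite[Definition 1.1]{BM}, the following are equivalent:
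\begin{enumerate}
\item[(1)]if $h\in\RR^-$, $g\in\RR^+$ are composable and $\theta$ is an automorphism with $\theta h=h$ and $g\theta=g$, then $\theta$ is an identity; in other words, $(\RR^-,\RR^+)$ is an orthogonal factorization system;
\item[(2)]for each $\RR$-admissible $\EE$, the Reedy cofibrations and Reedy fibrations of Theorem \ref{main} belong to a model structure on $\EE^\RR$;
\item[(3)]condition \emph{(c)} holds when $\EE$ is the category of simplicial sets.
\end{enumerate}\end{cor}

\begin{proof}Here $\Fact(gh)$ is a connected groupoid whose vertex group consists of the automorphisms $\theta$ in (1). It is weakly contractible if and only if this group is trivial.\end{proof}

\begin{rmk}\label{recover}For a c-Reedy category, each $U_x^n$ is by definition a coproduct of retracts of representables. This includes the generalized Reedy categories of \cite{BM}, where it is axiom (iv). In this case the $\UU_n$-trivial fibrations are the pointwise ones. By Proposition \ref{fib}, $\RR$-admissibility then means that the projective model structures on the $\EE^{\DD_n}$ exist, and these are the $\UU_n$-model structures. Each $\Fact(f)$ is weakly contractible: by formula (\ref{elfact}) below, it is a retract of a category with an initial object. So for complete and cocomplete $\EE$, Theorem \ref{main} contains \cite[Theorem 1.6]{BM} and Shulman's theorem for c-Reedy categories \cite[Theorems 8.9 and 8.26]{Sh1}, with the same hypothesis on $\EE$ and the same model structure. When axiom (iv) fails, we do not claim that $\RR$-admissibility follows from the existence of projective model structures.\end{rmk}

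\begin{exms}(a) \emph{Isotropy.} Suppose that $\RR^0$ consists of the isomorphisms. Then $\EE^{\DD_n}$ is equivalent to a product of categories $\EE^{\Aut(s)}$. A map $p$ in $\EE^{\Aut(s)}$ is a trivial fibration if and only if the map $p^H$ of fixed points is one, for each subgroup $H$ which is the stabilizer of a morphism $x\to s$ of $\RR^-$. For simplicial sets, the cofibrations are the monomorphisms for which each simplex outside the image has such an $H$ as its stabilizer.

(b) \emph{Opposites and products.} Unlike axiom (iv), condition \ref{orth}(1) passes to the opposite category. It also passes to finite products. Thus it holds for $\RR^\op$ and $\RR^\op\times\RR$ whenever $\RR$ is a generalized Reedy category. For instance, let $\FF$ be a skeleton of the category of finite groups and conjugacy classes of homomorphisms, graded by order, with the surjections as $\FF^-$ and the injections as $\FF^+$. Axiom (iv) holds in $\FF$. Its dual does not, since the outer automorphism of $C_3$ fixes the class of $C_3\to\Sigma_3$. So $\FF^\op\times\FF$ satisfies \ref{orth}(1), but neither (iv) nor its dual.

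(c) \emph{A finite example.} Let $H_1,H_2$ be non-trivial subgroups of a finite group $G$. Let $\RR$ have a zero object $0$ and two further objects $s,t$, with non-zero morphisms
$$s\to s:\ G,\qquad t\to s:\ U=G\sqcup G/H_1,\qquad s\to t:\ V=G\sqcup H_2\backslash G,$$
and $\{1_t\}\sqcup(V\times_GU)$ from $t$ to $t$. The class of $(v,u)$ is the composite $vu$. The composite $uv$ is the product in $G$ if $u$ and $v$ both lie in the summand $G$, and is zero otherwise. This is a pre-Reedy category with $d(0)<d(s)<d(t)$. It satisfies \ref{orth}(1) exactly when $H_1$ meets each conjugate of $H_2$ trivially, e.g. for the two factors of $C_2\times C_2$. However, neither $\RR$ nor $\RR^\op$ admits \emph{any} generalized Reedy structure. Indeed, $0$ is a proper retract of $s$, and $s$ of $t$, so Lemma \ref{rank} forces $d(0)<d(s)<d(t)$. It then forces $U\subset\RR^-$ and $V\subset\RR^+$, and $G$ acts freely on neither.

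(d) \emph{Chain complexes.} For chain complexes over a commutative ring $k$, with the projective model structure, $K$ is acyclic if and only if it has the $k$-homology of a point. Hence, for $k=\mathbb{Q}$, axioms (i)--(iii) alone suffice when the automorphism groups are finite. Taking $H_1=H_2=G$ in (c) gives a category for which a Reedy model structure exists for rational chain complexes but not for simplicial sets.\end{exms}

\section{Latching and matching objects.}

In this section $\RR$ is a pre-Reedy category. The middle objects of all objects of $\Fact(f)$ have the same degree, which we call the \emph{rank} $\rk(f)$. Let $J_n(x,y)\subseteq\RR(x,y)$ be the set of morphisms of rank $<n$.

\begin{lma}\label{rank}Let $f=ba$, with $a:x\to z$ and $b:z\to y$. Then $\rk(f)\leq\min(\rk(a),\rk(b))\leq d(z)$, and $\rk(f)=d(z)$ if and only if $a\in\RR^-$ and $b\in\RR^+$. Moreover, composition induces a bijection
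$$\int^{z\in\RR_{<n}}\RR(z,y)\times\RR(x,z)\cong J_n(x,y).$$\end{lma}

\begin{proof}Choose Reedy factorizations $a=a^+a^-$, $b=b^+b^-$ and $b^-a^+=c^+c^-$. Then $f=(b^+c^+)(c^-a^-)$ is a Reedy factorization, which gives the inequalities. If $\rk(f)=d(z)$, then $a^+$ and $b^-$ preserve the degree, so they lie in $\RR^0$; hence $a\in\RR^-$ and $b\in\RR^+$. The converse holds by definition. The displayed map is surjective. In the coend we have $(b,a)\sim(ba^+,a^-)\sim(b^+c^+,c^-a^-)$, so injectivity follows from the connectedness of $\Fact(f)$.\end{proof}

Thus $J_n$ is a two-sided ideal, and $(\sk_{<n}X)_y=J_n(-,y)\otimes_\RR X$. Also, a morphism between objects of degree $n$ either lies in $\RR^0$ or has rank $<n$.

For $U:\DD\to\Sets$ and $V:\DD^\op\to\Sets$, let $\El(V,U)$ be the category of triples $(s,u\in U(s),v\in V(s))$, in which a morphism $(s,u,v)\to(s',u',v')$ is a map $w:s\to s'$ with $wu=u'$ and $v'w=v$. Its set of components is $V\otimes_\DD U$. If $U$ is representable, each component has an initial object. By definition,
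\begin{equation}\label{elfact}\El(V_y^n,U_x^n)=\coprod_{f:x\to y,\ \rk(f)=n}\Fact(f).\end{equation}

\begin{lma}\label{wfs}Let $(\mathcal{A}_n,\mathcal{B}_n)$ be a weak factorization system on $\EE^{\DD_n}$, for each $n$. Then the maps $f$ with $\ell_n(f)\in\mathcal{A}_n$ for all $n$, and the maps $g$ with $m_n(g)\in\mathcal{B}_n$ for all $n$, form a weak factorization system on $\EE^\RR$.\end{lma}

\begin{proof}We recall the argument, cf. \cite[Section 5]{BM} and \cite{Sh1}. To extend a diagram $X$ from $\RR_{<n}$ to $\RR_{<n+1}$ is to factor the canonical map as $L_nX\to X_n\to M_nX$ in $\EE^{\DD_n}$. Indeed, such a factorization defines $X$ on $\DD_n$, and on the morphisms $a:z\to s$ and $b:s\to z$ with $d(z)<n=d(s)$. The remaining morphisms have the form $ab$. The rule $X(ab)=X(a)X(b)$ is well defined by Lemma \ref{rank}. Functoriality follows from the naturality of the two maps and from the condition $X(b)X(a)=X(ba)$ on their composite. Likewise, to extend a map of diagrams is to give a map in $\EE^{\DD_n}$ compatible with the two factorizations.

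Now argue by transfinite induction. A filler for a square from $f$ to $g$ over $\RR_{<n}$ is extended by lifting $\ell_n(f)$ against $m_n(g)$. A factorization $X\to A\to Y$ over $\RR_{<n}$ is extended by factoring $X_n\cup_{L_nX}L_nA\to M_nA\times_{M_nY}Y_n$. At limit ordinals there is nothing to do. Both classes are closed under retracts.\end{proof}

\begin{lma}\label{cells}For $f:X\to Y$ in $\EE^\RR$, each $f_y$ is a transfinite composite of pushouts of the maps $V_y^n\otimes_{\DD_n}\ell_n(f)$, $n<\lambda$. Dually, each $f_x$ is the limit of a continuous tower of pullbacks of the maps $\{U_x^n,m_n(f)\}$.\end{lma}

\begin{proof}Write $V=V_y^n$. We claim that the square
$$\begin{array}{ccc}V\otimes_{\DD_n}L_nX&\longrightarrow&V\otimes_{\DD_n}X_n\\ \downarrow&&\downarrow\\ (\sk_{<n}X)_y&\longrightarrow&(\sk_{<n+1}X)_y\end{array}$$
is a pushout. Its corners are weighted colimits of $X$, so it suffices to check this on the weights, at each object $x$. As a functor on $\DD_n$, we have $\RR(x,-)=J_n(x,-)\sqcup U_x^n$ by Lemma \ref{rank}. So the upper map of weights is an injection with complement $V\otimes_{\DD_n}U_x^n$. The lower one is the inclusion $J_n(x,y)\subseteq J_{n+1}(x,y)$. By (\ref{elfact}) the complements correspond bijectively, which proves the claim.

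Put $S_n=X\cup_{\sk_{<n}X}\sk_{<n}Y$. The claim for $X$ and for $Y$ shows that $(S_n)_y\to(S_{n+1})_y$ is a pushout of $V\otimes_{\DD_n}\ell_n(f)$. We have $S_0=X$ and $S_\lambda=Y$. The sequence is continuous because $J_n=\bigcup_{m<n}J_m$ at limit ordinals.\end{proof}

\section{Intermediate model structures.}

In this section and the next, $\DD$ is any small category. An \emph{injective fibration} in $\EE^\DD$ is a map with the right lifting property with respect to pointwise trivial cofibrations. A \emph{projective cofibration} is a map with the left lifting property with respect to pointwise trivial fibrations. We do not assume that the corresponding model structures exist. By adjointness, $\{U,-\}$ takes injective fibrations to fibrations, for any $U$.

The next lemma rests on the approximation of $\DD$ by its category of simplices, a method we take from \cite{CS,Ci,RB}.

\begin{lma}\label{inj}For any model category $\EE$, each map in $\EE^\DD$ factors as a weak equivalence followed by an injective fibration. Dually, it factors as a projective cofibration followed by a weak equivalence.\end{lma}

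\begin{proof}Let $\II$ be the opposite of the category of simplices of the nerve $N\DD$. It is a strict Reedy category. Let $\phi:\II\to\DD$ send $\sigma=(s_0\to\cdots\to s_k)$ to $s_0$. Degeneracy operators are sent to identities, so the latching object of $\phi^*A$ at $\sigma$ is $A_{s_0}$ if $\sigma$ is degenerate, and is initial otherwise. Hence $\phi^*$ takes pointwise trivial cofibrations to trivial Reedy cofibrations, and $\phi_*$ takes Reedy fibrations to injective fibrations.

Given $X\to Y$, choose a factorization $\phi^*X\to Z\to\phi^*Y$ into a weak equivalence and a Reedy fibration, and put $Z'=Y\times_{\phi_*\phi^*Y}\phi_*Z$. Then $Z'\to Y$ is an injective fibration. It remains to show that $X_s\to Z'_s$ is a weak equivalence for each $s$.

For a simplicial set $K$ over $N(s/\DD)$, put
$$Z(K)=Y_s\times_{\lim_K\phi^*Y}\lim\nolimits_KZ,$$
the limits being taken over the simplices of $K$. This functor takes colimits to limits in $\EE/Y_s$, and $Z(N(s/\DD))=Z'_s$. For a $k$-simplex lying over $\sigma$ we have $Z(\Delta^k)=Y_s\times_{Y_{s_0}}Z_\sigma$, and $Z(\Delta^k)\to Z(\partial\Delta^k)$ is a pullback of the relative matching map at $\sigma$. Hence monomorphisms go to fibrations. The map $Z_\sigma\to Z_{(s_0)}$ is a weak equivalence, since both objects receive compatible weak equivalences from $X_{s_0}$. Both are fibrant over $Y_{s_0}$. By Ken Brown's lemma, the pullback $Z(\Delta^k)\to Z(\{0\})$ is a weak equivalence.

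For $k\geq1$, the horn $\Lambda^k_0$ is obtained from $\{0\}$ by filling horns $\Lambda^l_0$ with $l<k$. By induction and two-out-of-three, each $Z(\Delta^k)\to Z(\Lambda^k_0)$ is a trivial fibration. Now $N(s/\DD)$ is obtained from the initial object $1_s$ by filling such horns: in order of dimension, attach each non-degenerate simplex not starting at $1_s$ together with its cone with apex $1_s$. So $Z'_s\to Z(\{1_s\})=Z_{(s)}$ is a trivial fibration. Its composite with $X_s\to Z'_s$ is the given weak equivalence $X_s\to Z_{(s)}$.\end{proof}

For simplicial presheaves, results of the following kind go back to Jardine \cite{Ja}.

\begin{prp}\label{inter}Let $(\cC,\mathcal{T})$ be a weak factorization system on $\EE^\DD$ such that $\cC$ consists of pointwise cofibrations and $\mathcal{T}$ of weak equivalences. Then $\EE^\DD$ has a model structure with cofibrations $\cC$ and trivial fibrations $\mathcal{T}$. Injective fibrations are fibrations in it.\end{prp}

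\begin{proof}Let $\cW$ be the class of weak equivalences, and $\cF$ the class of maps with the right lifting property with respect to $\cC\cap\cW$. Then $\cF$ contains $\mathcal{T}$ and the injective fibrations. Write a given map as $qw$, with $w\in\cW$ and $q$ an injective fibration, and write $w=pi$ with $i\in\cC$, $p\in\mathcal{T}$. Then $i\in\cC\cap\cW$ and $qp\in\cF$. So $(\cC\cap\cW,\cF)$ is a weak factorization system. If $f\in\cF\cap\cW$ and $f=pi$ with $i\in\cC$, $p\in\mathcal{T}$, then $i\in\cW$, so $f$ is a retract of $p$. Hence $\cF\cap\cW=\mathcal{T}$.\end{proof}

\begin{prp}\label{Umodel}Let $\UU$ be as in Definition \ref{U}.
\begin{enumerate}
\item[(i)]For any $V:\DD^\op\to\Sets$, the functor $V\otimes_\DD-$ takes $\UU$-cofibrations to cofibrations. In particular, $\UU$-cofibrations are pointwise cofibrations.
\item[(ii)]If $\EE$ is $\UU$-admissible, the $\UU$-model structure exists.
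\item[(iii)]If $\EE$ is cofibrantly generated or accessible, it is $\UU$-admissible.
\end{enumerate}\end{prp}

\begin{proof}(i) If $q$ is a trivial fibration, so is its power $\{U,q^V\}=q^{V\otimes_\DD U}$. Thus $q^V$ is a $\UU$-trivial fibration, and we conclude by adjointness. For the last claim take $V$ representable.

(ii) Since $\UU$ contains the representables, $\UU$-trivial fibrations are weak equivalences. So Proposition \ref{inter} applies.

(iii) Let $I$ be a set of generating cofibrations. The $\UU$-trivial fibrations are the maps with the right lifting property with respect to the $U\otimes i$, for $U\in\UU$ and $i\in I$. Relative cell complexes on these maps are pointwise relative $I$-cell complexes. For $A$ a domain of $I$, the set of maps $U\otimes A\to X$ is a small limit of sets $\EE(A,X_s)$, so it commutes with sufficiently filtered transfinite composites of them. The small object argument therefore applies.

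In the accessible case we use \cite[Theorem 2.6]{GKR}: along a right adjoint between locally presentable categories, the inverse image of the right class of an accessible weak factorization system is again such a class. Apply this to $(\{U,-\})_{U\in\UU}:\EE^\DD\to\prod_\UU\EE$.\end{proof}

The fibrations are described by comparing weighted limits with homotopy limits, much as injective fibrations are described by the cobar construction in \cite{Sh2}.

\begin{prp}\label{fib}Let $\EE$ be $\UU$-admissible. Factor $p:X\to Y$ as a weak equivalence $w:X\to Z$ followed by an injective fibration $q$. Then $p$ is a fibration of the $\UU$-model structure if and only if, for each $U\in\UU$, the map $\{U,p\}$ is a fibration and $\{U,w\}$ is a weak equivalence. In particular, if $\,\UU$ consists of the representables, the $\UU$-model structure is the projective one.\end{prp}

\begin{proof}For $U\in\UU$ the functor $U\otimes-$ is left Quillen. Necessity follows from this and Ken Brown's lemma over $Y$.

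Conversely, factor $(1,w):X\to X\times_YZ$ as a weak equivalence $w':X\to Z'$ followed by an injective fibration $(a,b)$. Then $a$ is an injective fibration and a weak equivalence, hence a $\UU$-trivial fibration. Since $aw'=1$, each $\{U,w'\}$ is a weak equivalence. Since $bw'=w$, so is each $\{U,b\}$. The latter is also a fibration, being $\{U,(a,b)\}$ followed by a pullback of $\{U,p\}$. So $b$ is a $\UU$-trivial fibration, and $pa=qb$ is a fibration. Finally, $p$ is a retract of $pa$.\end{proof}

\section{Acyclic weights.}

We recall some facts on frames, see \cite{DK}, \cite[Chapter 5]{Ho} and \cite[Chapters 16, 17]{Hi}. In any model category, a cofibrant object $X$ has a cosimplicial frame, i.e. a Reedy cofibrant cosimplicial object $X^\bullet$ with $X^0=X$ whose structure maps are weak equivalences. The colimit-preserving functor $K\mapsto K\otimes X^\bullet$ extending it is left Quillen. Dually, a fibrant object $A$ has a simplicial frame $A_\bullet$, and $K\mapsto A_\bullet^K$ takes colimits to limits, monomorphisms to fibrations, and weak equivalences to weak equivalences. There are bijections, natural in $K$,
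\begin{equation}\label{frames}\Ho(K\otimes X^\bullet,A)\cong[K,\Map(X,A)]\cong\Ho(X,A_\bullet^K).\end{equation}

\begin{lma}\label{slice}Let $A\to B$ be a fibration in $\EE$, and $A_\bullet$ a simplicial frame on $A$ in $\EE/B$. If $K$ is connected and $\EE$-acyclic, then $A\to A_\bullet^K$ is a weak equivalence.\end{lma}

\begin{proof}As $K$ is connected, the limit $A_\bullet^K$ is the same in $\EE$ and in $\EE/B$. A cosimplicial frame in $\EE/B$ is one in $\EE$, so $K$ is $\EE/B$-acyclic. By (\ref{frames}) and the Yoneda lemma, $A\to A_\bullet^K$ is invertible in $\Ho(\EE/B)$.\end{proof}

The following two propositions are the two halves of the main theorem. Both hold for any model category $\EE$.

\begin{prp}\label{suff}Let $\UU$ be as in Definition \ref{U}, and let $V:\DD^\op\to\Sets$. Suppose that for each $U\in\UU$, all components of $\El(V,U)$ are $\EE$-acyclic. If $j$ is a $\UU$-cofibration and a weak equivalence, then $V\otimes_\DD j$ is a trivial cofibration.\end{prp}

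\begin{proof}Let $q:A\to B$ be a fibration in $\EE$. We must show that $q^V$ has the right lifting property with respect to $j$. Choose a simplicial frame $A_\bullet$ on $A$ in $\EE/B$. Then the map from $A_\bullet$ to the constant simplicial object $B$ is a Reedy fibration in $\EE^{\Delta^\op}$. All limits below are taken in $\EE$.

Let $P$ be the bar resolution of $V$, the simplicial presheaf on $\DD$ with
$$P_k=\coprod_{s_0\to\cdots\to s_k,\ v\in V(s_k)}\DD(-,s_0).$$
Then $\pi_0P=V$ and $P\otimes_\DD U=N\El(V,U)$. Let $\Cyl$ be the mapping cylinder of $P\to V$. The inclusion $P\to\Cyl$ gives maps in $\EE^\DD$
$$A_\bullet^{\Cyl}\overset{\alpha}{\longrightarrow}A_\bullet^P\overset{\beta}{\longrightarrow}B^V.$$
Since $V$ is a retract of $\Cyl$, the map $q^V$ is a retract of $\beta\alpha$. By Proposition \ref{Umodel}(i), $j$ is a pointwise trivial cofibration. So it suffices to show that $\beta$ is an injective fibration and that $\alpha$ is a $\UU$-trivial fibration.

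By adjointness, lifting a pointwise trivial cofibration $i$ against $\beta$ amounts to lifting $P\otimes_\DD i$ against $A_\bullet\to B$ in $\EE^{\Delta^\op}$. The $k$-th relative latching map of $P\otimes_\DD i$ is a pushout of the coproduct of the maps $i_{s_0}$, indexed by those $(s_0\to\cdots\to s_k,v)$ which contain no identity arrow. So $P\otimes_\DD i$ is a trivial Reedy cofibration, and the lift exists.

For $U\in\UU$, the simplicial set $\Cyl\otimes_\DD U$ is the disjoint union of the cones $CK$ on the components $K$ of $N\El(V,U)$. Hence $\{U,\alpha\}$ is the product of the maps $A_\bullet^{CK}\to A_\bullet^K$. Each of them is a fibration, and is a weak equivalence by Lemma \ref{slice} applied to $K$ and to $CK$. So $\{U,\alpha\}$ is a trivial fibration.\end{proof}

\begin{prp}\label{nec}Let $U:\DD\to\Sets$ and $V:\DD^\op\to\Sets$. Suppose that $\EE^\DD$ has a model structure $\cN$ such that $V\otimes_\DD-$ takes trivial $\cN$-cofibrations to weak equivalences, and $\{U,-\}$ takes trivial $\cN$-fibrations to weak equivalences. Then all components of $\El(V,U)$ are $\EE$-acyclic.\end{prp}

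\begin{proof}Write $\Phi=V\otimes_\DD-$. By Ken Brown's lemma, $\Phi$ has a left derived functor $\LPhi$ with respect to $\cN$. It comes with maps $\eps_Y:\LPhi(Y)\to\Phi(Y)$ in $\Ho(\EE)$, natural in $Y\in\EE^\DD$ and invertible for $\cN$-cofibrant $Y$.

\emph{Step 1. If $X$ is cofibrant in $\EE$, then $\eps_{U\otimes X}$ is a split monomorphism.} Choose a trivial $\cN$-fibration $Z\to U\otimes X$ with $Z$ $\cN$-cofibrant, and a weak equivalence $X'\to\{U,Z\}$ with $X'$ cofibrant. The composite $X'\to\{U,U\otimes X\}$ is a weak equivalence by hypothesis. Factor it as a trivial cofibration $k:X'\to X''$ followed by a trivial fibration, and lift the unit $X\to\{U,U\otimes X\}$ to $\eta:X\to X''$. By adjointness we obtain $e:U\otimes X''\to U\otimes X$ such that $e\circ(U\otimes\eta)=1$ and such that $e\circ(U\otimes k)$ factors through $Z$.

As $\eps_Z$ is invertible, $\LPhi(e\circ(U\otimes k))$ factors through $\eps_{U\otimes X'}$. Both $\LPhi$ and $\Phi$ take $U\otimes k$ to an isomorphism of $\Ho(\EE)$, since $U\otimes k$ is a weak equivalence and $\Phi(U\otimes k)$ is a coproduct of copies of $k$. Hence $\LPhi(e)=\psi\circ\eps_{U\otimes X''}$ for some $\psi$, and
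$$1=\LPhi(e)\circ\LPhi(U\otimes\eta)=\psi\circ\Phi(U\otimes\eta)\circ\eps_{U\otimes X}.$$

\emph{Step 2. If $Q$ is projectively cofibrant, then $\eps_Q$ is a split epimorphism.} Proposition \ref{suff} applies to the set of representables. So $\Phi$ takes projective cofibrations which are weak equivalences to weak equivalences. It follows that $\Phi$ preserves any weak equivalence $Q'\to Q$ between projectively cofibrant objects. Indeed, by Lemma \ref{inj} we may factor $Q'\sqcup Q\to Q$ as a projective cofibration into some $Q''$ followed by a weak equivalence, and then apply the preceding remark to $Q'\to Q''$ and $Q\to Q''$.

Now choose weak equivalences $Q'\to Q^c\to Q$, with $Q^c$ $\cN$-cofibrant and, by Lemma \ref{inj}, with $Q'$ projectively cofibrant. Then $\Phi(Q^c)\to\Phi(Q)$ is a split epimorphism in $\Ho(\EE)$, and this map is isomorphic to $\eps_Q$.

\emph{Step 3.} Let $X^\bullet$ be a frame on a cofibrant $X$, and put $K=N\El(V,U)$. Let $P'$ be the bar resolution of $U$, with
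$$P'_k=\coprod_{u\in U(s_0),\ s_0\to\cdots\to s_k}\DD(s_k,-).$$
Then $P'\to U$ is a pointwise weak equivalence, and $V\otimes_\DD P'=K$. Moreover, $P'$ is built from cells $\DD(s,-)\times(\partial\Delta^k\to\Delta^k)$. Hence $Q=P'\otimes X^\bullet$ is projectively cofibrant, and $Q\to U\otimes X$ is a weak equivalence. The functor $\Phi$ takes the latter to the canonical map
$$c:K\otimes X^\bullet\to\pi_0(K)\otimes X.$$
By naturality, $c\circ\eps_Q$ is isomorphic to $\eps_{U\otimes X}$, a split monomorphism by Step 1. So $\eps_Q$ is a split monomorphism, and is invertible by Step 2. Therefore $c$ is a split monomorphism in $\Ho(\EE)$. It also has a section, given by a vertex in each component, so it is a weak equivalence.

For each component $K'$ of $K$, the map $K'\to\Delta^0$ is a retract of $K\to\pi_0(K)$: send the other components to a vertex of $K'$. Hence $K'\otimes X^\bullet\to X$ is a weak equivalence.\end{proof}

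\section{The Reedy model structure.}

Let $\RR$ be a pre-Reedy category, and suppose given any model structures on the $\EE^{\DD_n}$. Write $\cC$, $\cF$ and $\cW$ for the Reedy cofibrations, the Reedy fibrations and the weak equivalences. Let $\cC'$ be the class of maps $f$ such that each $\ell_n(f)$ is a trivial cofibration, and $\cF'$ the class of those such that each $m_n(f)$ is a trivial fibration. By Lemma \ref{wfs}, $(\cC,\cF')$ and $(\cC',\cF)$ are weak factorization systems. The same applies to each $\RR_{<n}$, which is a pre-Reedy category with strata $\DD_m$, $m<n$.

\begin{lma}\label{crit}The classes $\cC,\cW,\cF$ form a model structure on $\EE^\RR$ if and only if $\cC'\subseteq\cW$ and $\cF'\subseteq\cW$. In this case they also form a model structure on each $\EE^{\RR_{<n}}$, and $t_n^*$ is both a left and a right Quillen functor.\end{lma}

\begin{proof}In a model structure, $\cC'$ and $\cF'$ must be the trivial cofibrations and the trivial fibrations. So the condition is necessary.

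For the converse, observe that for a map $g$ in $\EE^{\RR_{<n}}$, the map $\ell_m(t_{n!}g)$ is $\ell_m(g)$ if $m<n$, and is invertible if $m\geq n$. Let $f:X\to Y$ belong to $\cC\cap\cW$, and assume inductively that $\ell_m(f)$ is a trivial cofibration for $m<n$. Then $\sk_{<n}f$ lies in $\cC'$. So does its pushout $X\to X\cup_{\sk_{<n}X}\sk_{<n}Y$, which is therefore a weak equivalence. Restricting to $\DD_n$ and using two-out-of-three, we find that $\ell_n(f)$ is a weak equivalence. Thus $\cC\cap\cW=\cC'$. Dually $\cF\cap\cW=\cF'$, and we have a model structure.

If $g$ belongs to the class $\cC'$ for $\RR_{<n}$, then $t_{n!}g\in\cC'$, so $g\cong t_n^*t_{n!}g$ is a weak equivalence. The dual holds for $\cF'$. Hence the first part applies to $\RR_{<n}$. Finally, $t_n^*$ preserves $\cC$, $\cF$ and $\cW$.\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]Give $\EE^{\DD_n}$ the $\UU_n$-model structure. By Lemma \ref{cells} and Proposition \ref{Umodel}(i), the maps in $\cC$ are pointwise cofibrations. For $f\in\cF'$, each $\{U_x^n,m_n(f)\}$ is a product of trivial fibrations, indexed by the components of $U_x^n$. By Lemma \ref{cells}, $f$ is a pointwise trivial fibration. Proposition \ref{inter}, applied to $(\cC,\cF')$, now gives the first assertion.

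(a)$\Rightarrow$(b). For $U\in\UU_n$, formula (\ref{elfact}) shows that each component of $\El(V_y^n,U)$ is of the form $\Fact(f)$. By Proposition \ref{suff} and Lemma \ref{cells}, the maps in $\cC'$ are pointwise trivial cofibrations. So $\cC,\cW,\cF$ form a model structure by Lemma \ref{crit}. It has the same cofibrations and weak equivalences as the one just constructed, hence the same fibrations.

The implication (b)$\Rightarrow$(c) is clear, and (c)$\Rightarrow$(d) is part of Lemma \ref{crit}.

(d)$\Rightarrow$(a). Let $f:x\to y$ have rank $n$. Put $\DD=\RR_{<n+1}$ and $t=t_{n+1}$, and let $U$ and $V$ be the restrictions of $\RR(x,-)$ and $\RR(-,y)$ to $\DD$. Then $V\otimes_\DD X=(t_!X)_y$ and $\{U,X\}=(t_*X)_x$. By (d), $t_!$ is left Quillen and $t_*$ is right Quillen. So Proposition \ref{nec} shows that the components of $\El(V,U)$ are $\EE$-acyclic.

The objects of $\El(V,U)$ are the diagrams $x\to z\to y$ with $d(z)\leq n$. By Lemma \ref{rank}, those with composite $f$ are Reedy factorizations, and the morphisms between them have rank $n$, so lie in $\RR^0$. Thus $\Fact(f)$ is a component of $\El(V,U)$.

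The last two implications did not use admissibility.\end{proof}

\section{Skeleta and coskeleta.}

Condition (d) is the property of skeleta and coskeleta recorded in \cite[Lemma 6.4]{BM}. It makes sense without any factorization axiom, and we conclude by characterizing it in that generality. Let $\RR$ be any small category and $d$ any function from its objects to an ordinal $\lambda$. Write $K_n(x,y)$ for the nerve of the category of diagrams $x\to z\to y$ with $d(z)<n$.

\begin{thm}\label{graded}Let $\EE$ be a cofibrantly generated or accessible model category. The following are equivalent:
\begin{enumerate}
\item[(i)]all components of all $K_n(x,y)$ are $\EE$-acyclic;
\item[(ii)]the categories $\EE^{\RR_{<n}}$, $n\leq\lambda$, admit model structures such that each restriction $t_n^*:\EE^\RR\to\EE^{\RR_{<n}}$ is both a left and a right Quillen functor.
\end{enumerate}\end{thm}

\begin{proof}That (ii) implies (i) follows from Proposition \ref{nec}, as in the proof of (d)$\Rightarrow$(a).

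Assume (i), and put $S_x^m=\pi_0K_m(x,-)=\sk_{<m}\RR(x,-)$. Let $\mathcal{S}_n$ consist of the functors $t_n^*S_x^m$, for all $x$ and all $m\leq\lambda$. Taking $m=\lambda$ shows that it contains the representables, so we may give $\EE^{\RR_{<n}}$ the $\mathcal{S}_n$-model structure. The functor $t_n^*$ takes $\mathcal{S}_\lambda$ into $\mathcal{S}_n$. The functor $t_{n!}$ takes $\mathcal{S}_n$ into $\mathcal{S}_\lambda$, because $\sk_{<n}\sk_{<m}\cong\sk_{<\min(m,n)}$. From
$$\{U,t_{n*}X\}\cong\{t_n^*U,X\}\quad\text{and}\quad\{U,t_n^*X\}\cong\{t_{n!}U,X\}$$
we see that $t_{n*}$ and $t_n^*$ preserve trivial fibrations. So $t_n^*$ and $t_{n!}$ preserve cofibrations, and $t_n^*$ is left Quillen.

It remains to show that $t_{n!}$ takes trivial cofibrations to weak equivalences. Let $V$ be the restriction of $\RR(-,y)$ to $\RR_{<n}$. By Proposition \ref{suff}, it suffices that the components of $N\El(V,t_n^*S_x^m)$ be $\EE$-acyclic, and we may assume $m\leq n$. This nerve is the two-sided bar construction $B(V,\RR_{<n},S_x^m)$.

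Call a map of simplicial sets an \emph{$\EE$-equivalence} if $\Map(-,M)$ takes it to a weak equivalence for each function complex $M$ of $\EE$. These maps are closed under retracts and homotopy colimits, and satisfy two-out-of-three. The components of $K$ are $\EE$-acyclic if and only if $K\to\pi_0K$ is an $\EE$-equivalence. Hence, by (i), the map
$$B(V,\RR_{<n},K_m(x,-))\to B(V,\RR_{<n},S_x^m)$$
is an $\EE$-equivalence, and it is bijective on components. Its source is weakly equivalent to $K_m(x,y)$, because $B(V,\RR_{<n},\RR(z,-))\to\RR(z,y)$ is a weak equivalence whenever $d(z)<m$. So the components of the source are $\EE$-acyclic by (i), and therefore so are those of the target.\end{proof}

\begin{rmk}In this generality there need be no strata, and we do not claim a description of the (co)fibrations by latching and matching maps. In particular, Shulman's \emph{almost} c-Reedy categories \cite[Definition 8.8]{Sh1}, whose direct and inverse parts need not be closed under composition, fall under Theorem \ref{graded} but not in general under Theorem \ref{main}.\end{rmk}

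\end{document}
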